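\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[width=6.5in,height=8.8in]{geometry}
\usepackage{amssymb,amsmath,charter}
\usepackage[colorlinks,plainpages]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Amoeba Areas of Random Plane Curves]{Amoeba Areas of Random Plane Curves: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ki\c{s}isel and Welschinger which bounds the expected amoeba area of a random complex plane curve of degree $d$ from above by $3\ln(d)^2/2+9\ln(d)+9$ and from below by $(3/4-o(1))\ln(d)^2$. The lower bound comes from a single second moment estimate, for the measure of the part of a torus on which the random polynomial is small. The argument replaces $3/4$ by $3/2$, so that the expected area is asymptotic to $3\ln(d)^2/2$.
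\end{abstract}

\maketitle

\section{Introduction}

The amoeba $\A=\A(P)$ of the plane curve defined by a homogeneous polynomial $P\in\C[X_0,X_1,X_2]$ is the image of $\{z\in(\C^{\times})^2\mid P(1,z)=0\}$ under the map $Log:(z_1,z_2)\mapsto(\ln|z_1|,\ln|z_2|)$, see \cite{GKZ}. This subset of $\R^2$ is in general unbounded, yet in degree $d$ its area $Vol(\A)$ never exceeds $\pi^2d^2/2$, by a theorem of Passare and Rullg\r{a}rd \cite{PR}. The curves attaining this value were determined by Mikhalkin and Rullg\r{a}rd \cite{MR}.

This paper deals with random curves. The polynomial $P$ follows the complex Kostlan distribution, that is
\begin{equation}\label{kostlan}
P=\sum_{\alpha_0+\alpha_1+\alpha_2=d}\xi_{\alpha}\sqrt{\frac{d!}{\alpha_0!\alpha_1!\alpha_2!}}\,X_0^{\alpha_0}X_1^{\alpha_1}X_2^{\alpha_2},
\end{equation}
where the $\xi_\alpha$ are independent standard complex Gaussian variables, of density $e^{-|z|^2}/\pi$. Up to a scalar factor, which has no effect on the curve, this is the Gaussian measure of the $L^2$ Fubini-Study product. Bayraktar and Ki\c{s}isel \cite{BK} computed the average area of the amoeba counted with multiplicities and deduced the bound $\E_d(Vol(\A))\leq\pi^2d/2$ on the expected area. Ki\c{s}isel and Welschinger \cite[Theorem 1.1]{KW} then found the true order of growth. They proved that $\E_d(Vol(\A))\leq\frac32\ln(d)^2+9\ln(d)+9$ in every degree and that $\liminf\E_d(Vol(\A))/\ln(d)^2\geq3/4$. We give a short proof of their theorem, in the following stronger form.

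\begin{thm}\label{main}
For every $d\geq1$,
\[ \E_d(Vol(\A))\leq\frac32\ln(\pi d)^2+3\ln(\pi d)+3\leq\frac32\ln(d)^2+9\ln(d)+9. \]
Moreover, $\E_d(Vol(\A))\geq\frac32\ln(d)^2-O(\ln(d)\ln(\ln(d)))$ as $d\to+\infty$, so that
\[ \lim_{d\to+\infty}\frac{\E_d(Vol(\A))}{\ln(d)^2}=\frac32\cdot \]
\end{thm}

To our knowledge, the existence and the value of this limit are new. As in \cite{KW}, we write the expected area as the integral over $\R^2$ of the density $p(t)=\PP(t\in\A)$. The size of $p$ is governed by the function
\begin{equation}\label{sigma}
\sigma:t=(t_1,t_2)\in\R^2\mapsto\frac{d\,e^{t_1+t_2}}{(1+e^{2t_1}+e^{2t_2})^{3/2}},
\end{equation}
which is $d/(4\pi^2)$ times the Fubini-Study area of the torus $Log^{-1}(t)$. Theorem \ref{main} is obtained by integrating the following estimate.

\begin{thm}\label{density}
For every $d\geq1$ and every $t\in\R^2$,
\[ 1-\frac{12\ln(ed)}{\sigma(t)}\leq p(t)\leq\pi\sigma(t). \]
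\end{thm}

The right inequality is \cite[Corollary 3.3]{KW}, and we keep the idea of its proof: the curve meets the torus in an even number of points, whose mean can be computed. We obtain this mean in a few lines by Kac's counting method \cite{Kac}. We then integrate over triangles instead of the exact level sets of $\sigma$, so that one elementary integral takes the place of \cite[subsection 3.2 and Appendix B]{KW}.

The main simplification concerns the lower bound. In \cite{KW}, it relies on the barrier method of \cite{NS,GW}. Many small bidiscs are placed along the torus, the curve is shown to be a graph in one of them with high probability, and a linking number produces an intersection point. Much of the work goes into controlling the dependence between the bidiscs. Here, we consider instead the measure of the set of points of the torus at which the normalized polynomial has modulus at most $\eps$ and Jacobian at least $1$ in absolute value. Its mean is explicit. To bound its second moment, we may forget the Jacobian, and only the joint law of two values of $P$ remains. The ratio of the second moment to the squared mean grows only like $\ln(1/\eps)/\sigma$ as $\eps\to0$. We can therefore afford to take $\eps$ of order $d^{-12}$, and then the crudest bound on the derivatives shows that any point of this set lies near a true zero.

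The tools are classical. Second moments of sojourn measures are a standard way to bound hitting probabilities of Gaussian fields, see \cite{Kah}, and \cite{HLX} for sojourn estimates in the critical dimension. Small values of random trigonometric polynomials in one variable are studied through linearization in \cite{KS,YZ}, and our criterion for the existence of a zero is a weak form of Kantorovich's theorem on Newton's method \cite{Kan}. No result of \cite{KW} is used. We do not recover the intermediate Theorems 1.2 and 1.3 of \cite{KW}, whose exponential rate is stronger than that of Theorem \ref{density} for fixed $t$. On the other hand, Theorem \ref{density} shows that $p$ is close to $1$ on a domain twice as large, see Remark \ref{hexagon}.

The paper is organized in three further sections. Section \ref{preliminaries} restricts $P$ to a torus and computes the laws we need. Section \ref{upper} proves the upper bounds in Theorems \ref{main} and \ref{density}, and Section \ref{lower} the lower ones.

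\section{Preliminaries}\label{preliminaries}

Besides calculus and basic probability, we use three facts from \cite[\S\S2--4]{Mil}. The critical values of a smooth map have measure zero (Sard). A regular value of a smooth map from a closed surface to $\R^2$ has a finite even number of preimages, since such a map is not onto and so has degree $0$ modulo $2$. A continuous map from a closed disc to itself has a fixed point (Brouwer).

\subsection{Integration over triangles}
The set of pairs $(P,t)$ such that $t\in\A(P)$ is closed, because $Log$ is proper. By Fubini's theorem,
\begin{equation}\label{fubini}
\E_d(Vol(\A))=\int_{\R^2}p(t)dt.
\end{equation}
We are going to compare $p$ with functions of $s(t)=3\max(0,t_1,t_2)-t_1-t_2\geq0$.

\begin{lem}\label{triangle}
We have $3^{-3/2}de^{-s}\leq\sigma\leq de^{-s}$ on $\R^2$. Moreover, for every measurable $f:\R_+\to\R_+$,
\[ \int_{\R^2}f(s(t))dt=3\int_0^{+\infty}uf(u)du. \]
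\end{lem}

\noindent\textit{Proof:} The sum $1+e^{2t_1}+e^{2t_2}$ in \eqref{sigma} lies between its largest term and three times this term, which gives the inequalities. The formula holds because $\{s\leq u\}$ is the triangle with vertices $(-u,0)$, $(0,-u)$ and $(u,u)$, whose area is $3u^2/2$. \hfill$\Box$

\subsection{Restriction to a torus}\label{restriction}
Let us fix $d\geq1$ and $t\in\R^2$, and set
\[ (q_0,q_1,q_2)=\frac{(1,e^{2t_1},e^{2t_2})}{1+e^{2t_1}+e^{2t_2}},\qquad w_\alpha=\frac{d!}{\alpha_0!\alpha_1!\alpha_2!}q_0^{\alpha_0}q_1^{\alpha_1}q_2^{\alpha_2}. \]
Then $q_0+q_1+q_2=1$ and $\sigma=\sigma(t)=d\sqrt{q_0q_1q_2}\leq3^{-3/2}d\leq d/5$. The weights $w_\alpha$ sum to $1$ and form the multinomial law, under which $(\alpha_1,\alpha_2)$ has mean $(dq_1,dq_2)$ and covariance matrix
\[ \Gamma=d\begin{pmatrix}q_1(1-q_1)&-q_1q_2\\-q_1q_2&q_2(1-q_2)\end{pmatrix},\qquad\det\Gamma=\sigma^2. \]
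Let $\T=(\R/2\pi\mathbb{Z})^2$, equipped with the probability measure $dm=d\theta/(4\pi^2)$. By homogeneity, $t\in\A$ if and only if the function
\[ F:\theta\in\T\mapsto P(\sqrt{q_0},\sqrt{q_1}e^{i\theta_1},\sqrt{q_2}e^{i\theta_2})=\sum_\alpha\xi_\alpha\sqrt{w_\alpha}\,e^{i(\alpha_1\theta_1+\alpha_2\theta_2)} \]
has a zero. We center its frequencies by setting $\beta_\alpha=(\alpha_1-dq_1,\alpha_2-dq_2)\in[-d,d]^2$ and
\begin{equation}\label{G}
G:\theta\in\R^2\mapsto e^{-id(q_1\theta_1+q_2\theta_2)}F(\theta)=\sum_\alpha\xi_\alpha\sqrt{w_\alpha}\,e^{i\beta_\alpha\cdot\theta}.
\end{equation}
Let $J=Im(\overline{\partial_1G}\,\partial_2G)$ be the Jacobian determinant of $G:\R^2\to\C=\R^2$. A translation by an element of $(2\pi\mathbb{Z})^2$ multiplies $G$ by a constant of modulus one, so that $|G|=|F|$ and $J$ are functions on $\T$.

\subsection{Laws at one and two points}
Recall that complex linear forms in $\xi=(\xi_\alpha)$ are independent as soon as they are orthogonal for the product $\E(U\overline{V})$. Recall also that the squared modulus of a standard complex Gaussian variable is exponential of mean $1$.

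\begin{lem}\label{onepoint}
For every $\theta$, the variables $|G(\theta)|^2$ and $2|J(\theta)|/\sigma$ are independent and exponential of mean $1$.
\end{lem}

\noindent\textit{Proof:} By \eqref{G}, $\E(|G|^2)=1$, $\E(\partial_jG\,\overline{G})=0$ and $\E(\partial_jG\,\overline{\partial_kG})=\Gamma_{jk}$. Hence $(\partial_1G,\partial_2G)=(a,b)\Gamma^{1/2}$ at the point $\theta$, where $G(\theta)$, $a$, $b$ are independent standard complex Gaussian variables. The matrix $\Gamma^{1/2}$ is real of determinant $\sigma$, so that
\[ \frac{2J(\theta)}{\sigma}=2Im(\overline{a}b)=\left|\frac{a-ib}{\sqrt2}\right|^2-\left|\frac{a+ib}{\sqrt2}\right|^2. \]
This is the difference of two independent exponential variables of mean $1$. It has density $e^{-|x|}/2$, and its absolute value is exponential of mean $1$. \hfill$\Box$

\begin{lem}\label{twopoints}
Let $Q(\theta)=4dq_0(q_1\theta_1^2+q_2\theta_2^2)/\pi^2$. For every $\eps>0$, $\varphi\in\R^2$ and $\theta\in[-\pi,\pi]^2\setminus\{0\}$,
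\[ \PP\big(|G(\varphi)|\leq\eps\ \mathrm{and}\ |G(\varphi+\theta)|\leq\eps\big)\leq\eps^2\min\left(1,\frac{\eps^2}{1-e^{-Q(\theta)}}\right). \]
\end{lem}

\noindent\textit{Proof:} Let $K=\E(G(\varphi+\theta)\overline{G(\varphi)})=\sum_\alpha w_\alpha e^{i\beta_\alpha\cdot\theta}$ and $\theta_0=0$. By the multinomial formula,
\[ |K|^2=|q_0+q_1e^{i\theta_1}+q_2e^{i\theta_2}|^{2d}=\Big(1-4\sum_{0\leq j<k\leq2}q_jq_k\sin^2\frac{\theta_j-\theta_k}{2}\Big)^d\leq e^{-Q(\theta)}, \]
where we dropped the term $(j,k)=(1,2)$ and used $|\sin(x/2)|\geq|x|/\pi$ on $[-\pi,\pi]$. The variable $G(\varphi+\theta)-KG(\varphi)$ is independent of $G(\varphi)$ and has variance $1-|K|^2$. Given $G(\varphi)$, the density of $G(\varphi+\theta)$ is thus at most $1/(\pi(1-|K|^2))$, and the probability that $|G(\varphi+\theta)|\leq\eps$ is at most $\min(1,\eps^2/(1-|K|^2))$. Finally, $\PP(|G(\varphi)|\leq\eps)=1-e^{-\eps^2}\leq\eps^2$. \hfill$\Box$

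\section{Upper bounds}\label{upper}

\noindent\textit{Proof of the upper bound in Theorem \ref{density}:} The constant term $\xi_{(d,0,0)}q_0^{d/2}$ of $F$ has a density and is independent of the other terms. By Sard's theorem applied to the sum of these other terms, $0$ is almost surely a regular value of $F$. The number $Z$ of zeros of $F$ in $\T$ is then finite and even, so that $p(t)\leq\E(Z)/2$. Moreover, $G$ is then a local diffeomorphism near each of its zeros, and $|G|$ is bounded away from $0$ outside any neighborhood of the zeros in $\T$. For $\eps$ small enough, the change of variables formula gives
\[ \pi\eps^2Z=\int_{\T}\mathbf{1}_{\{|G|\leq\eps\}}|J|\,d\theta. \]
By Fatou's lemma and Lemma \ref{onepoint},
\[ \E(Z)\leq\liminf_{\eps\to0}\frac{4\pi^2}{\pi\eps^2}\,(1-e^{-\eps^2})\,\frac{\sigma}{2}=2\pi\sigma. \]
Hence $p(t)\leq\pi\sigma$. \hfill$\Box$

\medskip

\noindent\textit{Proof of the upper bound in Theorem \ref{main}:} Let $L=\ln(\pi d)$. By the bound just proved and Lemma \ref{triangle}, $p\leq\min(1,e^{L-s})$, and \eqref{fubini} gives
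\[ \E_d(Vol(\A))\leq3\int_0^Lu\,du+3\int_L^{+\infty}ue^{L-u}du=\frac32L^2+3L+3. \]
Since $\ln(\pi)\leq1.2$, the right hand side is at most $\frac32\ln(d)^2+6.6\ln(d)+8.76$. \hfill$\Box$

\section{Lower bounds}\label{lower}

\subsection{Approximate zeros}
We first show that with high probability, $G$ is small at some point where its Jacobian is not.

\begin{pro}\label{approximate}
Assume that $q_0\geq1/3$ and let $\eps>0$. The set $S=\{\theta\in\T\mid|G(\theta)|\leq\eps,\ |J(\theta)|\geq1\}$ satisfies
\[ \PP(S=\emptyset)\leq\eps^2+\frac{9+\ln(1+\eps^{-2})}{2\sigma}\cdot \]
\end{pro}

\noindent\textit{Proof:} Let $Y=m(S)$. By Lemma \ref{onepoint} and the inequality $1-e^{-x}\geq xe^{-x/2}$ for $x\geq0$,
\[ \E(Y)=(1-e^{-\eps^2})e^{-2/\sigma}\geq\eps^2e^{-\eps^2/2-2/\sigma}. \]
Set $f(u)=\min(\eps^{-2},1/(e^u-1))$ for $u>0$. Since $1/(1-e^{-u})=1+1/(e^u-1)$, the bound of Lemma \ref{twopoints} is at most $\eps^4(1+f(Q(\theta)))$. Therefore,
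\[ \E(Y^2)=\iint_{\T\times\T}\PP(\varphi\in S,\ \varphi+\theta\in S)\,dm(\varphi)dm(\theta)\leq\eps^4(1+B),\quad\mathrm{where}\quad B=\frac{1}{4\pi^2}\int_{\R^2}f(Q(\theta))d\theta. \]
The ellipse $\{Q\leq u\}$ has area $\pi^3u/(4\sigma\sqrt{q_0})$, and $f(u)=\eps^{-2}$ exactly when $u\leq\ln(1+\eps^2)$. Thus,
\[ B=\frac{\pi}{16\sigma\sqrt{q_0}}\int_0^{+\infty}f(u)du=\frac{\pi}{16\sigma\sqrt{q_0}}\left(\frac{\ln(1+\eps^2)}{\eps^2}+\ln(1+\eps^{-2})\right)\leq\frac{1+\ln(1+\eps^{-2})}{2\sigma}, \]
as $\pi\sqrt3/16\leq1/2$. The result follows from the Cauchy-Schwarz inequality, which gives
\[ \PP(Y>0)\geq\frac{\E(Y)^2}{\E(Y^2)}\geq\frac{e^{-\eps^2-4/\sigma}}{1+B}\geq e^{-\eps^2-4/\sigma-B}\geq1-\eps^2-\frac4\sigma-B. \]
\hfill$\Box$

\subsection{A criterion for true zeros}
The next lemma is deterministic. Compare \cite{Kan}.

\begin{lem}\label{newton}
Let $M>0$ and let $g:\R^2\to\R^2$ be a $C^2$ map such that $|Dg(\theta)h|\leq M|h|$ and $|D^2g(\theta)(h,h)|\leq M|h|^2$ for all $\theta,h\in\R^2$. If $|g(\varphi)|\leq1/(2M^3)$ and $|\det Dg(\varphi)|\geq1$ at some point $\varphi$, then $g$ has a zero.
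\end{lem}

\noindent\textit{Proof:} The two singular values of $A=Dg(\varphi)$ are at most $M$ and their product is at least $1$, so that $\|A^{-1}\|\leq M$. Let $\Phi(h)=h-A^{-1}g(\varphi+h)$. By Taylor's formula, for $|h|\leq M^{-2}$,
\[ |\Phi(h)|\leq M|Ah-g(\varphi+h)|\leq M\left(|g(\varphi)|+\frac M2|h|^2\right)\leq M^{-2}. \]
By Brouwer's theorem, $\Phi$ has a fixed point $h$, and then $g(\varphi+h)=0$. \hfill$\Box$

\subsection{Proofs of the lower bounds}
It remains to choose $\eps$ and to integrate.

\medskip

\noindent\textit{Proof of the lower bound in Theorem \ref{density}:} The point $t$ lies in $\A$ if and only if $P$ has a zero on $\{X\in\C^3\mid|X_j|^2=q_j,\ j=0,1,2\}$, and the law \eqref{kostlan} is invariant under permutations of the variables. Hence $p(t)$, like $\sigma$, is a symmetric function of $(q_0,q_1,q_2)$ and we may assume that $q_0\geq1/3$.

Let $M=d^4$ and $\eps=1/(2M^3)$. By \eqref{G} and the Cauchy-Schwarz inequality, for $k\in\{1,2\}$, the $k$-th derivative of $G$ along any unit vector is everywhere bounded by
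\[ \sum_\alpha|\xi_\alpha|\sqrt{w_\alpha}\,|\beta_\alpha|^k\leq2d^2\|\xi\|,\quad\mathrm{where}\quad\|\xi\|^2=\sum_\alpha|\xi_\alpha|^2. \]
Since $\E(\|\xi\|^2)=(d+1)(d+2)/2\leq3d^2$, Markov's inequality gives $\PP(2d^2\|\xi\|>M)\leq12/d^2$. If $2d^2\|\xi\|\leq M$ and the set $S$ of Proposition \ref{approximate} is not empty, then $G$ has a zero by Lemma \ref{newton}, that is $t\in\A$. We deduce that
\[ 1-p(t)\leq\frac{12}{d^2}+\frac{1}{4d^{24}}+\frac{9+\ln(1+4d^{24})}{2\sigma}\leq\frac{13}{d}+\frac{6+12\ln(d)}{\sigma}\leq\frac{12\ln(ed)}{\sigma}, \]
where the last inequality uses $\sigma\leq d/5$. \hfill$\Box$

\medskip

\noindent\textit{Proof of the lower bound in Theorem \ref{main}:} Let $\ell=\ln(d)-\ln(63\ln(ed))$, which is positive for $d$ large enough. Since $12\cdot3^{3/2}\leq63$, Theorem \ref{density} and Lemma \ref{triangle} imply that $p\geq1-e^{s-\ell}$. Integrating over the triangle $\{s\leq\ell\}$, we get from \eqref{fubini}
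\[ \E_d(Vol(\A))\geq3\int_0^{\ell}u(1-e^{u-\ell})du\geq\frac32\ell^2-3\ell=\frac32\ln(d)^2-O(\ln(d)\ln(\ln(d))). \]
Together with the upper bound, this gives the limit $3/2$. \hfill$\Box$

\begin{rem}\label{hexagon}
After rescaling by $1/\ln(d)$, the domain $\{s\leq\ell\}$ converges to the triangle with vertices $(-1,0)$, $(0,-1)$ and $(1,1)$. By Theorem \ref{density} and Lemma \ref{triangle}, $p(\ln(d)\tau)$ tends to $1$ for $\tau$ in the interior of this triangle and to $0$ for $\tau$ outside its closure. The domain used in \cite[subsection 5.3]{KW} converges instead to the hexagon with vertices $\pm(1/2,0)$, $\pm(0,1/2)$ and $\pm(1/2,1/2)$, which fills half of the triangle. Over the other half, the tori are thinner than the bidiscs of size $1/\sqrt d$ used there, although $\sigma$ is large. This accounts for the factor $2$ between the constants $3/4$ and $3/2$.
\end{rem}

\end{document}
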